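# A short proof of Koszul duality for Dynkin plumbings of 2-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etgü and Lekili proved that the Chekanov–Eliashberg algebra of a plumbing of type $A_n$ or $D_n$ is quasi-isomorphic to the Ginzburg DG algebra (in type $D_n$, exactly when the characteristic is not 2). They also proved that the Ginzburg algebra of any tree is Koszul dual to its zigzag algebra. We give short proofs that use no Hochschild cohomology, spectral sequences or computer calculations. The main step is a Nakayama argument that reduces the first theorem to identities in $H^0$. It also answers a question of Kaplan and extends to type $E$.

## 1. Introduction

### 1.1. The algebras

Let $\mathbb K$ be a field, $\Gamma$ an oriented tree with $n$ vertices, and $k=\bigoplus_v\mathbb Ke_v$. Let $F$ be the graded path algebra over $k$ generated by

- an *arrow* $g_{vw}\in e_vFe_w$ of degree $0$ for each ordered pair of adjacent vertices;
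- a *loop* $h_v\in e_vFe_v$ of degree $-1$ for each vertex.

The *length* of a path is the number of generators in it. Let $J$ be the span of the paths of positive length. The completion $\widehat F$ is obtained by allowing infinite linear combinations of paths in each degree. Put $\gamma_{vw}=g_{vw}g_{wv}$.

The **Ginzburg algebra** is $\mathscr G=(F,d)$, where $dg_{vw}=0$ and
$$dh_v=r_v:=\sum_{v\to w}\gamma_{vw}-\sum_{w\to v}\gamma_{vw}.$$
The signs in this formula can be altered at will by changing signs of generators. To do so, work away from a root. At $v$, use $h_v$ to adjust the term of the parent, and $g_{vw}$ to adjust the term of each child $w$.

The **zigzag algebra** $A$ has basis $e_v$, $a_{vw}\in e_vAe_w$ (for $v,w$ adjacent) and $s_v\in e_vAe_v$, in degrees $0,1,2$. The only nonzero products of basis elements of positive degree are $a_{vw}a_{wv}=s_v$. It is the cohomology of the Floer $A_\infty$-algebra of the core spheres of the plumbing.

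We regard a Dynkin tree as a centre $0$ with three arms. The numbers of edges on the arms are
$$A_n:(0,0,n-1),\qquad D_n:(1,1,n-3),\qquad E_n:(1,2,n-4).$$
Orient the first two arms towards the centre and the third away from it. Call the neighbours of the centre $1,2,3$, and put
$$x=\gamma_{01},\qquad y=\gamma_{02},\qquad z=\gamma_{03},$$
where an empty arm gives $0$. Thus $r_0=z-x-y$. The **Chekanov–Eliashberg algebra** of the plumbing link is $\mathscr B=(F,D)$, where $Dg_{vw}=0$ and
$$Dh_0=z-x-y-xy,\qquad Dh_v=r_v\quad(v\ne0).\tag{1}$$
This is the model for the wrapped Fukaya category used in [EL]. The appendix derives (1) from the link diagram. Put $\Pi=H^0(\mathscr G)$ and $\Lambda=H^0(\mathscr B)$.

### 1.2. The results

The main theorem of [EL] has two parts.

**Theorem 1** ([EL, Theorems 1 and 13]). *If $\Gamma=A_n$, or if $\Gamma=D_n$ and $\operatorname{char}\mathbb K\ne2$, there is a quasi-isomorphism $\mathscr B\to\mathscr G$ of augmented DG algebras over $k$. If $\Gamma=D_n$ and $\operatorname{char}\mathbb K=2$, the two are not quasi-isomorphic, even over $\mathbb K$.*

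Give $g_{vw}$ *weight* $-1$ and $h_v$ weight $-2$, and let weight equal degree on $A$. On $\mathscr G$, length equals degree minus weight, so this is the bigrading of [EL].

**Theorem 2** ([EL, Theorems 2 and 23, Corollary 25]). *For every tree and every field there are weight-preserving quasi-isomorphisms of DG algebras*
$$\operatorname{RHom}_{\mathscr G}(k,k)\simeq A,\qquad \operatorname{RHom}_{A^{op}}(k,k)\simeq\mathscr G^{op}.$$
*Here modules are right modules, and Hom is the direct sum of its weight-homogeneous parts.*

Sections 2–4 prove these two theorems. Section 5 passes from $A$ to the Floer $A_\infty$-algebra, and Section 6 adds type $E$. Call the characteristic *good* unless it is $2$ in type $D$, is $2$ or $3$ in types $E_6,E_7$, or is $2,3$ or $5$ in type $E_8$.

**Theorem 3.** *Let $\Gamma$ be Dynkin and the characteristic good.*

1. *The $k$-algebras $\Lambda$ and $\Pi$ are isomorphic, and every $k$-algebra isomorphism $\Lambda\to\Pi$ lifts to a quasi-isomorphism $\mathscr B\to\mathscr G$.*
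2. *Every $A_\infty$-algebra $\mathscr A$ over $k$ with cohomology algebra $A$ is formal. Moreover, with no weight grading,*
$$\operatorname{RHom}_{\mathscr B}(k,k)\simeq\mathscr A,\qquad\operatorname{RHom}_{\mathscr A^{op}}(k,k)\simeq\mathscr B^{op}.$$

### 1.3. Previous proofs

In type $D$, the proof of Theorem 1 in [EL] has three stages.

- It shows that $HH^2(\mathscr G)$ vanishes in negative weights. This uses Theorem 2, theorems of Keller and Rickard, Volkov's computation of a Hochschild cohomology ring, and a case analysis of gradings.
- It applies obstruction theory to identify the completions of $\mathscr B$ and $\mathscr G$.
- It removes the completions. This uses a theorem of Dimitroglou Rizell, based on Cohn's weak algorithm, and the convergence of two spectral sequences.

In characteristic 2 it checks a system of 18 equations in 36 unknowns. Theorem 2 is deduced there from a bar complex calculation and the biduality theorem of Lu–Palmieri–Wu–Zhang.

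Lekili and Ueda [LU] obtained the $HH^2$ vanishing in type $E$ over $\mathbb C$ from matrix factorizations, and then applied the argument of [EL]. Liu and Wang [LW] gave a short proof of the vanishing, and of formality, in all good characteristics. They use Keller's theorem and the computation of $\Pi/[\Pi,\Pi]$ in [MOV, Sc].

Kaplan [Ka] found explicit isomorphisms $\Lambda\to\Pi$, using a computer for $E_7$ and $E_8$. In bad characteristic he distinguished $\Lambda$ from $\Pi$ by their commutator quotients. For the DG quasi-isomorphism he relies on [EL, LU]. His first open question asks whether his isomorphisms lift to quasi-isomorphisms.

### 1.4. What is new

We replace all three stages above by Lemma 4, which is one paragraph long, and a calculation in $H^0$. This also answers Kaplan's question. Theorem 2 is proved in both directions from one explicit bimodule, without a biduality theorem. Type $E$ is treated by hand. Apart from the lifting assertion, the statements of Theorems 1–3 are known. No result of the papers discussed above is used in our proofs.

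Several ideas are borrowed. The substitution in §3.2 and the invariant in §3.3 are Kaplan's, and the reduction to the central vertex follows [EL]. The bimodule of §4 is a Koszul complex in the tradition of [Pr, Ke]. Lemma 7 is a direct version of the cocycle calculation in [LW].

Results related to Lemma 4 appear in [Bo, Theorem 4.2.8] and [Li, Proposition 2.4], which assume that every cohomology group is finite-dimensional; see also [CG, §5]. Our hypothesis concerns $H^0$ alone.

## 2. Reduction to degree zero

For $R=\mathscr G$ or $\mathscr B$, consider the condition

**(N)** All sufficiently long paths of degree $0$ vanish in $H^0(R)$.

**Lemma 4.** *If $R$ satisfies (N), then $R\to\widehat R$ is a quasi-isomorphism.*

*Proof.* The quotient $C=\widehat R/R$ is a right DG $R$-module in degrees $\le0$. Write $\delta$ for its differential. We show $H^m(C)=0$ by descending induction on $m$.

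There are finitely many generators. Sorting paths by their last letter therefore writes each $c\in C$ uniquely as
$$c=\sum_{v,w}c_{vw}\,g_{vw}+\sum_vc_v\,h_v,\qquad c_{vw},\,c_v\in Ce_v.$$
Let $c$ be a cycle of degree $m$. Every term of every $\delta h_v$ ends in an arrow, so the coefficient of $h_v$ in $\delta c$ is $\delta c_v$. Hence $c_v$ is a cycle of degree $m+1$, and by induction $c_v=\delta b_v$ with $b_v\in Ce_v$. After subtracting $\delta(\sum b_vh_v)$ from $c$, we may assume that all $c_v$ vanish. Then all $c_{vw}$ are cycles. Thus
$$H^m(C)=\sum_{v,w}H^m(C)\,g_{vw}.$$
Iterate this equality. Since $H^m(C)$ is an $H^0(R)$-module, (N) gives $H^m(C)=0$. ∎

**Corollary 5.** *Suppose $n\ge2$ and both $\mathscr B$ and $\mathscr G$ satisfy (N). Let $\phi:\Lambda\to\Pi$ be a $k$-algebra map that sends each arrow to a nonzero multiple of itself plus longer paths. Then $\phi$ lifts to a quasi-isomorphism $\Phi:\mathscr B\to\mathscr G$.*

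*Proof.* Choose representatives $\Phi(g_{vw})\in e_vF^0e_w$ of the $\phi(g_{vw})$. Then $\Phi(Dh_v)$ vanishes in $\Pi$, so it equals $d\eta_v$ for some $\eta_v\in e_vF^{-1}e_v$. Setting $\Phi(h_v)=\eta_v$ defines a DG algebra map.

The coefficient of $h_v$ in $\eta_v$ is nonzero, because $d$ raises length by one and $\Phi(Dh_v)$ has a nonzero part of length two. So $\Phi$ sends every path to a nonzero multiple of itself plus longer paths. Hence $\widehat{\mathscr B}\to\widehat{\mathscr G}$ is bijective, and Lemma 4 finishes the proof. ∎

## 3. Proof of Theorem 1

Let $H=\Pi$ and $\epsilon=0$, or $H=\Lambda$ and $\epsilon=1$. For $v\neq0$, let $v^-$ and $v^+$ be its inner and outer neighbours. The relations of $H$ are
$$z=x+y+\epsilon xy,\qquad \gamma_{vv^+}=\gamma_{vv^-}\quad(v\ne0),\tag{2}$$
where $\gamma_{vv^+}$ means $0$ at a leaf. Write $\equiv$ for equality modulo the linear span $[H,H]$ of commutators.

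**Lemma 6.** *For every Dynkin tree the following hold in $H$.*

*(a) If an arm has $\ell$ edges, then the $(\ell+1)$st power of the corresponding element $x$, $y$ or $z$ is zero. All positive powers of $x,y,z$ are $\equiv0$.*

*(b) If all sufficiently long words in $x,y$ vanish, then (N) holds.*

*(c) Every path of positive length is congruent to a linear combination of nonempty words in $x,y$.*

*Proof.* For $v=w^-$ and $m\ge1$, (2) gives
$$\gamma_{vw}^{m+1}=g_{vw}\,\gamma_{ww^+}^m\,g_{wv},\qquad\gamma_{vw}^m\equiv\gamma_{ww^+}^m.$$
Induction from the leaf proves (a).

In any path, replace subpaths $\gamma_{vv^+}$ with $v\ne0$ by $\gamma_{vv^-}$ for as long as possible. Each replacement preserves length and lowers the sum of the distances from the centre of the vertices visited. The final path consists of a straight run inwards, a word in $x,y,z$, and a straight run outwards, each possibly empty. Eliminating $z$ gives (b).

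A non-closed path is a commutator with an idempotent. For a closed path, make the same replacements cyclically. They end in a word in $x,y,z$, which gives (c). ∎

In type $A$ we have $\mathscr B=\mathscr G$. For the rest of this section let $\Gamma=D_n$, so that $x^2=y^2=0$.

### 3.1. Condition (N)

The element $t=xy+yx$ commutes with $x$ and $y$, and direct expansion gives
$$z^2=t(1+\epsilon z),\qquad t^mxy=(xy)^{m+1}.\tag{3}$$
Since $z$ is nilpotent, so are $t$ and $xy$. A nonzero word in $x,y$ must alternate, so all long words vanish. By Lemma 6(b), both $\mathscr G$ and $\mathscr B$ satisfy (N).

### 3.2. Characteristic different from 2

In $\Pi$ put $u=1-z/2$. Define $\phi:\Lambda\to\Pi$ by
$$g_{01}\mapsto u^{-1}g_{01},\qquad g_{10}\mapsto g_{10}u,\qquad g_{vw}\mapsto(1-\gamma_{vw}/2)^{-1}g_{vw},$$
where $v\to w$ runs over the edges of the third arm. All other arrows are fixed. The inverses are finite geometric series.

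We check the relations (2). The elements $\gamma_{10}$ and $\gamma_{20}$ are unchanged. On the third arm, both $\gamma=\gamma_{vw}$ and $\gamma=\gamma_{wv}$ are sent to $(1-\gamma/2)^{-1}\gamma$. So the relations away from the centre are preserved. In $\Pi$ we have $xz=zy=xy$, and therefore
$$u\,\phi(x+y+xy)=xu+uy+xuy=\Big(x-\frac{xy}2\Big)+\Big(y-\frac{xy}2\Big)+xy=z=u\,\phi(z).$$
Thus $\phi$ is well defined, and Corollary 5 lifts it to a quasi-isomorphism.

### 3.3. Characteristic 2

It suffices to show that $\Lambda/[\Lambda,\Lambda]$ and $\Pi/[\Pi,\Pi]$ have different dimensions. In both, the $n$ idempotents are independent, as one sees by projecting to $k$.

In $\Lambda$, words of odd length in $x,y$ are $\equiv0$: such a word is $x$ or $y$, or contains $x^2$ or $y^2$ cyclically. For $m\ge0$, (3) and Lemma 6(a) then give
$$(xy)^{m+1}\equiv t^mz=z^{2m+1}(1+z)^{-m}\equiv0.$$
By Lemma 6(c), $\dim\Lambda/[\Lambda,\Lambda]=n$.

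Define a linear form $\theta$ on $F^0$ to be $1$ on the cyclic rotations of the paths $xy$, $yz$, $zx$, and $0$ on all other paths. It kills commutators. It also kills $pr_v$ for every path $p$:

- For $v=0$, only $p=x,y,z$ can contribute, and each gives $1+1=0$.
- For $v\ne0$, none of these rotations has $v$ as both its endpoint and its midpoint.

So $\theta$ descends to $\Pi/[\Pi,\Pi]$. It kills the idempotents but not $xy$, so $\dim\Pi/[\Pi,\Pi]>n$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Change signs as in §1.1 so that $dh_v=\sum_w\gamma_{vw}$. We use the Koszul sign rule for opposite algebras. The convention of [EL] gives isomorphic algebras, by rescaling degree $m$ by $(-1)^{m(m+1)/2}$.

**The bimodule.** On the $A$–$\mathscr G$-bimodule $P=A\otimes_k\mathscr G$ put
$$\tau=\sum_{v,w}a_{vw}\otimes g_{wv}+\sum_vs_v\otimes h_v,\qquad\partial(a\otimes b)=(-1)^{|a|}(a\tau b+a\otimes db).$$
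The map $\partial$ preserves weight and satisfies the Leibniz rule on both sides. It squares to zero because it does so on the generator:
$$\partial^2(1\otimes1)=\partial\tau=-\sum_{v,w}s_v\otimes\gamma_{vw}+\sum_vs_v\otimes dh_v=0.$$

Let $S\cong k[-2]$ be the span of the $s_v$. The inclusion $\iota:S=S\otimes k\to P$ is a map of left DG $A$-modules. The projection $\pi:P\to S$ is a map of right DG $\mathscr G$-modules, with $J$ acting on $S$ by zero. We have $\pi\iota=1$ and
$$\ker\pi=(A^{\le1}\otimes\mathscr G)\oplus(S\otimes J).$$
The second summand is a subcomplex. The component of $\partial$ from the first summand to the second is
$$e_v\otimes b\mapsto s_v\otimes h_vb,\qquad a_{vw}\otimes b\mapsto-s_v\otimes g_{vw}b.$$
This is bijective, since a path of positive length has a unique first letter. So $\ker\pi$ is the cone of an isomorphism, and $\pi$ and $\iota$ are quasi-isomorphisms.

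**Over $\mathscr G$.** The finite filtration $A^{\ge i}\otimes\mathscr G$ of $P$ has quotients that are sums of shifts of the $e_v\mathscr G$. Hence $P$ is a K-projective resolution of $k[-2]$, and $\operatorname{End}_{\mathscr G}(P)$ computes $\operatorname{RHom}_{\mathscr G}(k,k)$. Consider
$$A\longrightarrow\operatorname{End}_{\mathscr G}(P)\xrightarrow[\simeq]{\ \pi_*\ }\operatorname{Hom}_{\mathscr G}(P,S)=\operatorname{Hom}_k(A,S),$$
where the first map is the DG algebra map given by the left action. The composite sends $a$ to the map taking $a'$ to the $S$-component of $aa'$. This pairing is nondegenerate, so the composite is bijective. The first map is therefore a quasi-isomorphism.

**Over $A$.** The same nondegenerate pairing shows that $A$ is a graded Frobenius algebra. Its finitely generated graded projective modules are thus injective. Decomposed by length in $\mathscr G$, the complex $P$ is therefore, up to the usual signs, an injective resolution
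$$P_0\to P_1\to P_2\to\cdots$$
of the graded left $A$-module $S$. Left $A$-modules are right $A^{op}$-modules, so $\operatorname{End}_A(P)$ computes $\operatorname{RHom}_{A^{op}}(k,k)$. Consider
$$\mathscr G^{op}\longrightarrow\operatorname{End}_A(P)\xrightarrow[\simeq]{\ \iota^*\ }\operatorname{Hom}_A(S,P)=\operatorname{Hom}_k(S,S\otimes\mathscr G)=\mathscr G,$$
where the first map is the DG algebra map given by the right action. The first equality holds because $S$ is the socle of $A$. The composite is the identity, so the first map is a quasi-isomorphism. ∎

## 5. Formality and Theorem 3

We use one more condition on $H^0$:

**(T)** Every path of positive length in $\Pi$ lies in $[\Pi,\Pi]$.

In type $A$, both (N) and (T) follow from Lemma 6, since $x=y=0$. In type $D$, odd words are $\equiv0$ as in §3.3, and $2(xy)^m\equiv z^{2m}\equiv0$ in $\Pi$. So (T) holds in characteristic $\ne2$. Section 6 checks (N) and (T) in type $E$.

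Write $O(m)$ for a series of paths of length at least $m$.

**Lemma 7.** *Assume (T). Let $\delta$ be a continuous differential on the $k$-algebra $\widehat F$ with $\delta h_v=r_v+O(3)$. Then there is a continuous isomorphism $(\widehat F,\delta)\to\widehat{\mathscr G}$ that sends each generator to itself plus longer paths.*

*Proof.* Put $h=\sum h_v$ and $r=\sum r_v=\sum_{v\to w}[g_{vw},g_{wv}]$. Suppose $\delta h=r+\rho+O(m+1)$, where $\rho$ is a combination of closed paths of length $m\ge3$. A cyclic rotation is a succession of rotations by one arrow, so (T) gives
$$\rho=\sum_{v\to w}\big([p_{vw},g_{wv}]+[g_{vw},p_{wv}]\big)+d\eta,$$
with $p_{vw}\in e_vF^0e_w$ and $\eta\in\bigoplus_v e_vF^{-1}e_v$ of length $m-1$.

Define an automorphism $\sigma$ by $g_{vw}\mapsto g_{vw}-p_{vw}$ and $h\mapsto h+\eta$. Then $\delta'=\sigma\delta\sigma^{-1}$ satisfies
$$\delta'h+\delta'\eta=\sigma(\delta h)=r+d\eta+O(m+1).$$
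Since $\delta'h=r+O(3)$, we have $\delta'\eta=d\eta+O(m+1)$. Hence $\delta'h=r+O(m+1)$. Repeat for $m=3,4,\dots$. The $m$th substitution changes generators by $O(m-1)$, so the composites converge. ∎

*Proof of Theorem 3, given (N) and (T).*

(1) The case $n=1$ is trivial. Lemma 7 gives $\widehat{\mathscr B}\cong\widehat{\mathscr G}$, so $\Lambda\cong\Pi$ by Lemma 4. Any $k$-algebra isomorphism sends $g_{vw}$ into $e_v\Pi e_w$, hence to a multiple of $g_{vw}$ plus longer paths. The multiple is nonzero by surjectivity, so Corollary 5 applies.

(2) A cohomologically unital $A_\infty$-algebra is quasi-isomorphic to a strictly unital structure $(\mu^j)_{j\ge2}$ on its cohomology [Se, Chapter I]. Since $\mu^j$ has degree $2-j$, its only possible component on $A^{>0}$ is $(A^1)^{\otimes j}\to A^2$.

The linear dual of the reduced bar construction is therefore $(\widehat F,\delta)$, where $\delta h_v$ records the coefficients of $s_v$ in the $\mu^j$. After changing signs of generators, its quadratic part is $r_v$. The isomorphism of Lemma 7 is continuous, so it is dual to an isomorphism of bar constructions. This is an $A_\infty$-isomorphism with $A$, so $\mathscr A$ is formal.

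It remains to forget the weights in Theorem 2. The argument over $\mathscr G$ did not use them. Over $A^{op}$, compute RHom as the dual of the reduced bar construction. Forgetting weights replaces, in each degree, the direct sum over weights by the product. On cohomology this is the map $H^*(\mathscr G)\to H^*(\widehat{\mathscr G})$, which is an isomorphism by Lemma 4. Now substitute $\mathscr A\simeq A$ and $\mathscr B\simeq\mathscr G$. ∎

## 6. Type $E$

Here $x^2=y^3=z^5=0$ in $H$. For $p\in e_0He_0$ write $\langle p\rangle=g_{10}\,p\,g_{01}$. Then $\langle1\rangle=0$ and $\langle p\rangle\langle q\rangle=\langle pxq\rangle$. Put
$$\alpha=\langle y\rangle,\qquad\beta=\langle y^2\rangle,\qquad\omega=\beta^2.$$
A nonzero word in $x,y$ that contains $x$ has the form $y^ig_{01}Wg_{10}y^j$, where $i,j\le2$ and $W$ is a word in $\alpha,\beta$. By Lemma 6, it suffices to show that long words in $\alpha,\beta$ vanish in $H$, and that all nonempty ones are $\equiv0$ in $\Pi$.

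**Relations.** Let $T$ be a central variable. Put $f=T(T+\epsilon)$ and $L=\alpha+T\beta$, and consider the polynomials
$$Y=T\big\langle(1+\epsilon y)(1-Ty)^{-1}\big\rangle=fL,\qquad Z=T\big\langle(1+\epsilon y)(1-Tz)^{-1}\big\rangle.$$
We have $\deg Z\le5$. Since $z-y=x(1+\epsilon y)$, the resolvent identity gives $Z-Y=YZ=ZY$. As $f$ is monic, $L$ commutes with $Z$. For $M=L^2(1+Z)$ we obtain
$$f^2M=Z-Y,\qquad fLM=M-L^2.$$
The first equation forces $\deg M\le1$. The second then shows that $LM$ is the constant $-\omega$. So $\omega$ commutes with $L$, and hence with $\alpha$ and $\beta$.

Multiplying the second equation by $L$ gives $L^3=\omega(fL-1)$. Evaluate this at $T=0$ and $T=-\epsilon$, and compare the coefficients of $T$ and $T^2$:
$$\alpha^3=(\alpha-\epsilon\beta)^3=-\omega,\qquad\alpha^2\beta+\alpha\beta\alpha+\beta\alpha^2=\epsilon\omega\alpha,\qquad\beta\alpha\beta=-\omega(\alpha-\epsilon\beta).\tag{4}$$

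**Condition (N).** Cubing the last relation gives $-\omega^4=\omega^4$. So $\omega^4=0$ in characteristic $\ne2$. Modulo $\omega$ we have $\alpha^3=\beta^2=\beta\alpha\beta=0$, and multiplying the middle relation by $\beta$ gives $\beta\alpha^2\beta=0$. Every word of length 6 in $\alpha,\beta$ is thus a multiple of $\omega$. Every word of length 24 therefore vanishes.

**Condition (T).** Let $\epsilon=0$. Then (4) gives
$$\beta^2=-\alpha^3,\qquad\beta\alpha\beta=\alpha^4,\qquad\beta\alpha^2\beta=0.$$
Since $\alpha^3$ commutes with $\beta$, every word is congruent to a multiple of some $\alpha^m$ or $\alpha^m\beta$. The middle relation of (4) gives $3\alpha^m\beta\equiv0$ for $m\ge2$. Next,
$$\alpha^4=\beta\alpha\beta\equiv-\alpha^4,\qquad\alpha^5\equiv-\beta\alpha^2\beta=0,\qquad\alpha^6=\alpha^2\beta\alpha\beta\equiv\beta\alpha^2\beta\alpha=0.$$
These calculations remain valid after multiplication by powers of $\alpha^3$. So $2\alpha^m\equiv0$ for $m\ge4$.

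The remaining words are $\alpha,\beta,\alpha^2,\alpha\beta,\alpha^3$. Expanding $(x+y)^m=z^m\equiv0$ for $m=2,\dots,6$ shows that
$$2\alpha,\qquad3\beta,\qquad2\alpha^2,\qquad5\alpha\beta,\qquad2\alpha^3+3\beta^2=-\alpha^3$$
are all $\equiv0$. This proves (T) when $2,3,5$ are invertible. For $E_6$ and $E_7$ we also have $0=\langle z^4\rangle=\alpha\beta+\beta\alpha\equiv2\alpha\beta$, so $5$ need not be invertible. This completes the proof of Theorem 3. ∎

## Appendix. The differential of $\mathscr B$

For completeness we give the polygon count behind (1), following [EL, §3.2].

The Lagrangian projection of the link has one figure eight for each vertex. For each edge $v\to w$, the right lobe of $v$ clasps the left lobe of $w$, and the two overlap in a small lens. There are no other overlaps.

The generators are the crossings. The double point of the figure eight at $v$ is $h_v$, of degree $-1$. The corners of a lens are $g_{vw}$ and $g_{wv}$. They have opposite degrees, which can all be made $0$ because $\Gamma$ is a tree. Hence $Dg_{vw}=0$. The positive quadrants at $h_v$ are the two lobes. At a corner of a lens they are the lens and the exterior.

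By definition [Ch], $Dh_v$ counts immersed polygons with convex corners whose only positive corner is at $h_v$. Such a polygon cannot cover the exterior region. Follow its boundary from $h_v$ along a lobe, keeping the polygon on the left. At the first corner of a lens there are two possibilities.

- The boundary goes straight on. It must then go straight on at the second corner too, since a turn there would be a second positive corner.
- The boundary turns left. It must then turn left at the second corner too, since otherwise the exterior would lie on its left.

On returning to $h_v$ it must close up, again to avoid the exterior. So the polygons are exactly the two lobes, each with an arbitrary subset of its lenses removed.

Each removed lens contributes a factor $\pm\gamma_{vw}$, with a sign independent of the other lenses. The two full lobes have opposite signs, as for a single unknot. Hence
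$$\pm Dh_v=\prod_{v\to w}(e_v\pm\gamma_{vw})-\prod_{w\to v}(e_v\pm\gamma_{vw}),$$
with the factors ordered along the lobes. For our Dynkin trees, the only product with two factors is $(e_0\pm x)(e_0\pm y)$. Normalize the signs at the centre using $h_0,g_{01},g_{02},g_{03}$, and then work outwards as in §1.1. This gives (1).
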